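\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{{\rm d}}
\begin{document}

\title{Complete natural orbital tomography of ultracold bosons from density correlations at ideal and unknown resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equal-time density correlations are shown to determine all natural orbitals and their populations for generic bosonic states with any finite number of occupied single-particle states. Neither a spatial symmetry nor knowledge of the Hamiltonian is needed. At ideal resolution, an explicit recipe turns the two-body density into the one- and two-body density matrices, up to a local phase and time reversal. For an unknown point-spread function, four-body correlations (six-body for real states with at least three orbitals) still give the exact populations and the image of every orbital. Error bounds cover finite sampling and weakly populated further orbitals. For two orbitals of opposite parity, the quantum depletion and both orbital densities follow in closed form without any coherence measurement.
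\end{abstract}
\maketitle

\section{Introduction}

Whether a Bose gas is condensed, depleted or fragmented is decided by its reduced one-body density operator $\hat\rho_1$ \cite{PO,MHUB}. Its eigenvectors, the natural orbitals (NOs) \cite{Lowdin}, also explain how correlations act in space. A dark soliton, for instance, loses contrast because atoms are transferred into an NO located in its notch \cite{DS}. An averaged image, however, shows only the weighted sum of the NO densities, blurred by the optics.

Kr\"onke and Schmelcher \cite{KS} showed that density fluctuations help to separate this sum. For a state of definite parity with two occupied orbitals, they expressed the density of the odd NO through the one- and two-body densities. Their scheme needs an additional first-order coherence or a theoretical estimate to obtain the even NO and the depletion, and in their simulations it needs a resolution of about a quarter of the healing length. Other two-mode proposals use time-of-flight expansion \cite{KF,Schurer}. Neural networks can infer the one-body density matrix from single shots after training on simulated states of the system in question \cite{Lode}. General protocols rely on controlled dynamics before imaging \cite{PHE} or, most recently, on a calibrated joint measurement of position and momentum \cite{YWC}. Position correlations alone are known to give the modulus of the first-order coherence for number-conserving Gaussian states, through the Siegert relation \cite{NG}. To our knowledge, there is no corresponding result for interacting states in arbitrarily many unknown orbitals.

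Here we give such a result. For any finite number of orbitals, and without parity, the two-body density generically fixes all populations, all NO densities and all relative phases of the NOs. We then show that higher correlations make a calibration of the imaging system unnecessary. Both results rest on one observation: the correlations of a single many-body state reveal the quadratic equations obeyed by pure single-particle states. The step from these equations to the orbitals is related to work of Dall'Arno {\it et al.} \cite{DBBT,DB}. They proved that the range of an informationally complete measurement fixes it up to a symmetry, and they studied this range with minimum-volume ellipsoids. Their reconstruction requires a sufficiently rich set of probe states, whereas we have only one unknown state.

Section~\ref{sec:setup} introduces the setting and shows that our assumptions are generic. Section~\ref{sec:quad} contains the algebraic core, which is applied to ideal and unknown resolution in Secs.~\ref{sec:ideal} and \ref{sec:blind}. Lower correlation orders and imperfect data are treated in Secs.~\ref{sec:order} and \ref{sec:robust}. We return to two orbitals in Sec.~\ref{sec:appl} and conclude in Sec.~\ref{sec:concl}.

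\section{Setup}\label{sec:setup}

We consider $N$ bosons in any spatial dimension, in a pure or mixed state $\hat\rho$ with reduced density operators $\hat\rho_n$ of unit trace. We assume
\begin{equation}
\hat\rho_1=\sum_{i=0}^{M-1}\lambda_i|\phi_i\rangle\langle\phi_i|,\qquad \lambda_i>0,
\end{equation}
with $2\le M<\infty$. The number $M$, the populations and the span $V$ of the NOs are all unknown.

Two classes of states are treated in parallel, and the class is taken to be known. The {\it complex} class is unrestricted. In the {\it real} class, $\hat\rho$ has a real position representation and the NOs are chosen real. This covers thermal states and non-degenerate eigenstates of real Hamiltonians. Let $\cA_n$ be the space of Hermitian (in the real class: real symmetric) operators on the $n$-boson space ${\rm Sym}^nV$. Put $\cA=\cA_1$ and $D=\dim\cA$, and set
\begin{equation}
(D,\nu)=\begin{cases}(M^2,\,1)&\text{complex class},\\ (M(M+1)/2,\,2)&\text{real class}.\end{cases}
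\end{equation}
A {\it pure state} $\pi\in\cA$ is a rank-one projector. A {\it symmetry} of $\cA$ is a change of orthonormal basis, possibly combined with transposition.

Define $E_x\in\cA$ by $\langle\phi_i|E_x|\phi_j\rangle=\phi_i^*(x)\phi_j(x)$. The $n$-body density is then
\begin{equation}
\rho_n(x_1,\dots,x_n)=\tr[\hat\rho_n\,E_{x_1}\otimes\dots\otimes E_{x_n}].
\end{equation}
A realistic detector registers an atom at $x$ in one of finitely many outcomes $a$ with probability $R(a|x)$, independently for each atom. This includes blurring, pixelation and line-of-sight integration. With $E_a=\int\dd x\,R(a|x)E_x$ we have $\sum_aE_a=1$, and the measured correlations are
\begin{equation}
p_n(a_1,\dots,a_n)=\tr[\hat\rho_n\,E_{a_1}\otimes\dots\otimes E_{a_n}].
\end{equation}

We shall use three conditions, on the state, the orbitals and the response.
\begin{itemize}
\item[(S$_k$)] $N\ge2k$, and the bilinear form $G_k(X,Y)=\tr[\hat\rho_{2k}\,X\otimes Y]$ on $\cA_k$ is non-degenerate.
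\item[(O)] The functions $\phi_i^*\phi_j^*\phi_l\phi_m$ with $i\le j$, $l\le m$ are linearly independent. In the real class, this is required only for $i\le j\le l\le m$.
\item[(R)] The $E_a$ span $\cA$.
\end{itemize}
Condition (S$_k$) is a form of faithfulness in the sense of Ref.~\cite{DL}. Condition (O) strengthens the independence of pair products studied in Ref.~\cite{Harriman}. It implies that the $E_x$ span $\cA$, since a linear relation among pair products, multiplied by $|\phi_0|^2$, contradicts (O). Some condition is necessary: a mixture of two plane-wave condensates on a ring has uniform densities of all orders, whatever the populations.

All three conditions are generic. For (S$_k$), choose vectors $v_s$ with positive components such that the $v_s^{\otimes k}$ form a basis of ${\rm Sym}^kV$. The state $|\Psi\rangle\propto\sum_sv_s^{\otimes N}$ gives
\begin{equation}\label{eq:example}
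G_k(X,Y)\propto\sum_{s,t}\langle v_t|v_s\rangle^{N-2k}X_{ts}Y_{ts},
\end{equation}
where $X_{ts}=\langle v_t^{\otimes k}|X|v_s^{\otimes k}\rangle$. In the real class this form is positive definite. In the complex class, its complexification is diagonal in the coordinates $X_{ts}$ with non-zero entries. Thus $\det G_k$ is a non-zero polynomial, and (S$_k$) holds for almost all pure and almost all mixed states.

For (O), evaluate the products at as many points as there are products. The resulting determinant is a non-zero polynomial in the values of the orbitals at these points. An arbitrarily small smooth deformation of continuous orbitals therefore enforces (O). Taking the points in a half-space shows the same for orbitals of prescribed parities.

For (R), suppose that the orbitals decay exponentially, that their pair products are independent, and that the image is a convolution with a normalized point-spread function. The transfer function does not vanish near zero wave number, and the Fourier transforms of the products are analytic. The blurred products are therefore still independent. Hence (R) holds for a sufficiently fine and large pixel grid, however wide the point-spread function is.

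Two elementary facts will be used repeatedly. First, outcomes satisfying (R) can be merged into $D$ {\it bins} whose operators form a basis of $\cA$. To see this, select a basis among the $E_a$ and pick one member with a non-zero coefficient in the expansion of $1$. Merging all unselected outcomes with this member leaves a basis.

Second, a form (homogeneous polynomial) $q$ of degree $n$ on $\cA$ is a symmetric tensor in $\cA^{\otimes n}$. Its compression $X_q\in\cA_n$ to ${\rm Sym}^nV$ satisfies
\begin{equation}\label{eq:compress}
\langle v^{\otimes n}|X_q|v^{\otimes n}\rangle=q(W_v),\qquad v\in\mathbb C^M,
\end{equation}
with $W_v=vv^\dagger$ in the complex and $W_v=\Re\,vv^\dagger$ in the real class. These expectation values determine an operator on ${\rm Sym}^nV$. So the kernel $K_n$ of $q\mapsto X_q$ consists of the forms vanishing on all $W_v$. Moreover, the map is onto $\cA_n$. In the complex class, every monomial of degree $n$ in $v$ and in $v^*$ is a product of factors $v_i^*v_j$. In the real class, write $v_i^*v_j=S_{ij}+iJ_{ij}$. The real part of such a product is even in $J$, and $J_{ij}J_{lm}=S_{il}S_{jm}-S_{im}S_{jl}$ makes it a form in $S=W_v$. In particular, once a spanning set of the $E_x$ or $E_a$ is known, the correlations of order $n$ determine $\hat\rho_n$.

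\section{Results}

\subsection{Quadratic constraints on single-particle states}\label{sec:quad}

Let $C_1,\dots,C_D$ be an unknown basis of $\cA$ with $\sum_\mu C_\mu=1$. It assigns to $\sigma\in\cA$ the coordinates $u=\cC\sigma$, where $u_\mu=\tr(C_\mu\sigma)$. With $e=(1,\dots,1)^T$ we have $e^Tu=\tr\sigma$. Let $Q$ be the space of quadratic forms that vanish on all pure states. Suppose that $Q$ is given in the coordinates $u$, as a space of symmetric $D\times D$ matrices. We now recover $\cC$ from $Q$.

Equip quadratic forms with the Frobenius product taken in a basis of $\cA$ that is orthonormal for $\tr(\sigma\sigma')$. The product of $q$ with the form $(\tr\pi\sigma)^2$ is $q(\pi)$, so these forms are orthogonal to $Q$. For $A\in\cA$, consider
\begin{align}
q_A^-(\sigma)&=(\tr A\sigma)^2-\tr(A\sigma A\sigma),\\
q_A^+(\sigma)&=(\tr A\sigma)^2+\nu\tr(A\sigma A\sigma).
\end{align}
The first vanishes on pure states and so lies in $Q$. For $A>0$, Wick's theorem identifies the second with the average of $(v^\dagger\sigma v)^2$ over a complex or real Gaussian vector $v$ of covariance $A$. Hence $q_A^+\perp Q$, and this extends to all $A$ because $q_A^+$ is polynomial in $A$. Now $(\tr A\sigma)^2=(\nu q_A^-+q_A^+)/(1+\nu)$. By polarization, the orthogonal projector $\mathcal P$ onto $Q$ acts as
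\begin{equation}\label{eq:proj}
\mathcal P[\tr A\sigma\tr B\sigma]=\frac{\nu}{1+\nu}\big[\tr A\sigma\tr B\sigma-\tr(A\sigma B\sigma)\big].
\end{equation}

{\it Step 1: scalar product.} Solve the convex problem
\begin{equation}\label{eq:john}
h=\arg\max\{\ln\det h':\ h'\in ee^T+Q,\ h'>0\}.
\end{equation}
It selects the smallest centered ellipsoid through all pure states, in the spirit of John's theorem \cite{John}. The problem does not depend on the choice of linear coordinates, and we claim that its solution is
\begin{equation}\label{eq:h}
u^Thu'=\frac{(M+\nu)\tr(\sigma\sigma')-\tr\sigma\tr\sigma'}{M+\nu-1}.
\end{equation}
This form is positive because $(\tr\sigma)^2\le M\tr\sigma^2$. It is admissible because it differs from $(\tr\sigma)^2$ by a multiple of $q_1^-$. In orthonormal coordinates, let $\iota$ represent the unit operator, so that $\iota^T\iota=M$. Then $h\propto(M+\nu)-\iota\iota^T$ has an inverse proportional to $\nu+\iota\iota^T=q_1^+$. The gradient $h^{-1}$ of $\ln\det$ is thus orthogonal to $Q$, and strict concavity makes $h$ the unique maximizer. Solving Eq.~(\ref{eq:h}) for $\tr(\sigma\sigma')$ gives the scalar product.

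{\it Step 2: multiplication.} The scalar product makes $\mathcal P$ computable. Setting $B=1$ in Eq.~(\ref{eq:proj}) gives $\tr(A\sigma^2)$ for all $A$ and $\sigma$. By polarization we obtain the product $\sigma\circ\sigma'=(\sigma\sigma'+\sigma'\sigma)/2$.

{\it Step 3: matrix elements.} This step is the standard Peirce decomposition \cite{FK}. Take any $Z\in\cA$ with distinct eigenvalues. They follow from $\tr Z,\dots,\tr Z^M$, and the projectors $\Pi_j=|j\rangle\langle j|$ are interpolation polynomials in $Z$. For $j\ge1$, the map
\begin{equation}
A\mapsto4\Pi_0\circ(\Pi_j\circ A)=\Pi_0A\Pi_j+\Pi_jA\Pi_0
\end{equation}
is an orthogonal projection. Choose $X_j$ in its range with $\tr X_j^2=2$. For a suitable phase of $|j\rangle$, this is $X_j=|0\rangle\langle j|+|j\rangle\langle0|$. In the real class, the $\Pi_j$, the $X_j$ and $2X_j\circ X_l$ for $j<l$ are the standard basis of $\cA$.

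In the complex class, choose also $Y_1$ in the range for $j=1$, orthogonal to $X_1$ and of equal norm. Then $Y_1=\pm i(|0\rangle\langle1|-|1\rangle\langle0|)$, and the two signs differ by transposition. Multiplying out shows that $Y_j=-4X_1\circ(Y_1\circ X_j)$ for $j\ge2$ and $2X_j\circ Y_l$ for $j<l$ are the remaining imaginary basis matrices.

We now know the coordinates of a standard basis. Hence {\it $Q$ determines $\cC$ up to a symmetry}, by linear algebra and one convex optimization.

\subsection{Reconstruction of all NOs from the two-body density}\label{sec:ideal}

Assume ideal resolution, (S$_1$) and (O). The kernel $\rho_2(x,y)=G_1(E_x,E_y)$ has rank $D$, which reveals $M$. By merging the cells of a fine grid, we can partition space into $D$ regions $\Omega_\mu$ such that the $B_\mu=\int_{\Omega_\mu}\dd y\,E_y$ form a basis of $\cA$. Such a partition is recognized from the data by the linear independence of the functions
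\begin{equation}
f_\mu(x)=\int_{\Omega_\mu}\dd y\,\rho_2(x,y).
\end{equation}
To interpret these functions, define
\begin{align}
\sigma_x&=\hat\rho_1^{1/2}E_x\,\hat\rho_1^{1/2},\\
C_\mu&=\hat\rho_1^{-1/2}\tr_2[\hat\rho_2\,(1\otimes B_\mu)]\,\hat\rho_1^{-1/2}.\label{eq:Cmu}
\end{align}
The $C_\mu$ are positive and sum to $1$, and by (S$_1$) they form a basis. We have
\begin{equation}
f(x)=\cC\sigma_x,\quad \tr\sigma_x=\rho_1(x),\quad\int\dd x\,\sigma_x=\hat\rho_1 .
\end{equation}
Since $\sigma_x$ has rank at most one, the measured vector $f(x)/\rho_1(x)$ runs through the coordinates of pure states.

The equations obeyed by these points are the kernel of a moment matrix, a familiar device in data analysis \cite{PPL}. Let
\begin{equation}\label{eq:F}
F=\int\dd x\,\frac{f(x)^{\otimes4}}{\rho_1(x)^3}
\end{equation}
act on symmetric matrices $q$. Then $q\cdot Fq=\int\dd x\,(f^Tqf)^2/\rho_1^3$. So $Fq=0$ exactly if $q(\sigma_x)=0$ almost everywhere. But $q(\sigma_x)$ is a linear combination of the products in (O). Up to factors $\sqrt{\lambda_i}$, its coefficients are those of the polynomial $q(vv^\dagger)$, with $v$ real in the real class. Therefore $\ker F=Q$.

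Section~\ref{sec:quad} now yields $\cC$. With $r=\int\dd x\,f(x)$, we diagonalize $\hat\rho_1=\cC^{-1}r$ and read off
\begin{equation}\label{eq:main}
\sqrt{\lambda_i\lambda_j}\,\phi_i^*(x)\phi_j(x)=\langle\phi_i|\,\cC^{-1}f(x)\,|\phi_j\rangle .
\end{equation}
Step 1 alone already gives the first-order coherence $g_1(x,y)=\rho_1(x,y)/\sqrt{\rho_1(x)\rho_1(y)}$ in modulus. Since $\tr(\sigma_x\sigma_y)=|\rho_1(x,y)|^2$, Eq.~(\ref{eq:h}) becomes
\begin{equation}\label{eq:siegert}
|g_1(x,y)|^2=\frac1{M+\nu}+\frac{M+\nu-1}{M+\nu}\,\frac{f(x)^Thf(y)}{\rho_1(x)\rho_1(y)} .
\end{equation}
This replaces the Siegert relation for non-Gaussian states.

The solution is unique even among non-generic competitors. Let another state of the same class, with at most $M$ orbitals, have the same $\rho_2$. The $f_\mu$ are independent, so its operators (\ref{eq:Cmu}) are independent too. It therefore has exactly $M$ orbitals, and these operators form a basis. Its space of constraints lies in $\ker F$ and has the same dimension, so it equals $Q$. By Sec.~\ref{sec:quad}, the two families $\sigma_x$ differ by a symmetry. We have arrived at our main result.

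{\bf Result 1.} {\it Under {\rm(S$_1$)} and {\rm(O)}, the two-body density determines $M$, all populations, all NOs and $\hat\rho_2$, among the states of the same class with at most $M$ orbitals. Apart from the usual freedom in choosing eigenvectors, the only ambiguities are a common phase $\phi_i(x)\to e^{i\vartheta(x)}\phi_i(x)$ and complex conjugation.}

Neither ambiguity affects any density, so neither can be removed. The bound on the number of orbitals cannot be dropped either: in the complex class, a two-body phase factor in the wave function generally changes the populations and leaves all densities intact.

For pure states, (S$_1$) can be traded for higher correlations. Write $|\Psi\rangle=\sum_i\sqrt{\lambda_i}\,|\phi_i\rangle|\Phi_i\rangle$. In Eq.~(\ref{eq:Cmu}), replace $\hat\rho_2$ by $|\Psi\rangle\langle\Psi|$ and $B_\mu$ by products $Y$ of $N-1$ bin operators. This gives the matrices $\langle\Phi_j|Y|\Phi_i\rangle$. They span $\cA$ because the compressions of the $Y$ span $\cA_{N-1}$. After merging them into $D$ bins, the derivation proceeds as before. Thus {\it every} pure state with $N\ge2$ whose orbitals satisfy (O) is determined by $|\Psi|^2$, in the sense of Result~1.

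\subsection{Reconstruction at unknown resolution}\label{sec:blind}

Now let the response $R$ be unknown. Assume (R) and (S$_k$), with $k=2$ in the complex class, and with $k=3$ and $M\ge3$ in the real class. Condition (O) is not needed.

The data first reveal all linear relations among the $E_a$. If $A=\sum_ac_aE_a$ vanishes, then so does $\sum_ac_a\,p_{2k}(a,\cdot)$. Conversely, suppose that the latter vanishes. Summing over the next $k-1$ outcomes gives $G_k(X_q,\cdot)=0$ for $q=\tr(A\sigma)(\tr\sigma)^{k-1}$. Hence $q\in K_k$, which forces $A=0$. We can therefore read off $D$, merge the outcomes into $D$ bins whose operators $C_\mu$ form a basis, and expand every $E_a$ in this basis.

Let $F$ be the binned $p_{2k}$, regarded as a matrix on forms of degree $k$. Since $\hat\rho_{2k}$ is supported on ${\rm Sym}^kV\otimes{\rm Sym}^kV$,
\begin{equation}
q\cdot Fq'=G_k(X_q,X_{q'}).
\end{equation}
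The map $q\mapsto X_q$ is onto and $G_k$ is non-degenerate, so
\begin{equation}\label{eq:ker}
\ker F=K_k .
\end{equation}
In the complex class $K_2=Q$, and Bose symmetry has supplied the constraints. For $M=2$, the inclusion $K_2\subset\ker F$ is the tracelessness of the tensor representation of spin states \cite{Giraud}.

In the real class, the $W_v$ are the positive semidefinite matrices of rank at most two. We claim that $Q$ is spanned by the first derivatives of the cubics in $K_3$. Such a cubic vanishes on $\pi+t\pi'$ for pure $\pi,\pi'$ and $t\ge0$. As the $\pi'$ span $\cA$, its derivatives lie in $Q$. Conversely, Eq.~(\ref{eq:proj}) with rank-one $A$ and $B$ shows that $Q$ is spanned by the determinants $\det(v_i^T\sigma v_j)_{i,j\le2}$ with independent $v_1,v_2$. Add a third independent vector $v_3$, which is possible for $M\ge3$. The corresponding $3\times3$ determinant lies in $K_3$. Its derivative along $\xi\xi^T$, where $\xi^Tv_j=\delta_{j3}$, is the given $2\times2$ determinant.

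In both classes we thus know $Q$, hence $\cC$ and all $E_a$. The binned one-body distribution $r$ gives $\hat\rho_1=\cC^{-1}r$. Uniqueness follows as before. Any competitor with at most $M$ orbitals has $D$ independent bin operators, and its space $K_k$ lies in $\ker F$ and has the same dimension.

{\bf Result 2.} {\it Under {\rm(R)} and {\rm(S$_k$)}, the correlations $p_4$ in the complex class, or $p_6$ in the real class with $M\ge3$, determine $\hat\rho_{2k}$ and all $E_a$ up to a common symmetry. This holds among all detectors and all states of the same class with at most $M$ orbitals. In particular, they determine the exact populations and the image $\int\dd x\,R(a|x)|\phi_i(x)|^2$ of every NO.}

The populations require only $D$ bins, that is, four bins for two complex orbitals.

\subsection{Required order of the correlations}\label{sec:order}

We next show that higher correlations are unavoidable when $R$ is unknown. Let $\hat\rho$ be positive definite on ${\rm Sym}^NV$, let (O) and (R) hold, and let $R$ be bounded below by a positive background. Define the functional $T_n(q)=\tr[\hat\rho_nX_q]$ on forms of degree $n$. For a trace-preserving linear map $\Lambda$ of $\cA$ close to the identity, let $T_n'(q)=T_n(q\circ\Lambda)$, where $\circ$ here denotes composition.

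Suppose that $T_n'$ vanishes on $K_n$. It then comes from an operator $\hat\rho_n'\in\cA_n$ close to $\hat\rho_n$. The partial trace $\cA_N\to\cA_n$ is onto, because its adjoint multiplies the polynomial (\ref{eq:compress}) by $|v|^{2(N-n)}$ and is injective. So $\hat\rho'_n$ belongs to a positive $N$-boson state with $\hat\rho_1'=\Lambda\hat\rho_1$.

Define $E_a'$ by $\tr(E_a'\Lambda\sigma)=\tr(E_a\sigma)$, and expand $E_a'-E_a=\sum_\mu c_{a\mu}B_\mu$ in the spatial bins of Sec.~\ref{sec:ideal}. The coefficients are small and obey $\sum_ac_{a\mu}=0$. Hence $R'(a|x)=R(a|x)+c_{a\mu}$ for $x\in\Omega_\mu$ is a valid response. The new state and the new detector reproduce $p_n$. In three cases, $\Lambda$ can be chosen so that the populations change.

(i) {\it $n=2$ and any $M$, under {\rm(S$_1$)}.} As a tensor, $T_2=\hat\rho_1\otimes\hat\rho_1+\Gamma$, where $\Gamma$ is supported on the traceless matrices and is invertible there. Take any nearby bosonic state, with corresponding $\hat\rho_1'$ and $\Gamma'$. Let $\Lambda$ map $\hat\rho_1$ to $\hat\rho_1'$ and act as $(\Gamma'\Gamma^{-1})^{1/2}$ on traceless matrices. Then $\Lambda\Gamma\Lambda^T=\Gamma'$. So every nearby state reproduces $p_2$ with a suitable detector.

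(ii) {\it $n=3$ and two complex orbitals.} Use the Bloch vector $b$ as coordinate, and write $\langle\cdot\rangle$ for $T_3$. The space $K_3$ consists of $1-|b|^2$ times affine functions. Perturb the maximally mixed state diagonally in the number basis so that $\langle b_3\rangle=0$ but $m_3\neq0$, where $m_l=\langle b_3^l\rangle$. For $N\geq4$ this state satisfies (S$_2$), since $G_2$ is positive definite at the maximally mixed state. Put
\begin{equation}
q_t=1-|b|^2+t\,(b_3^2-m_3b_3/m_2-m_2).
\end{equation}
By axial symmetry and the choice of coefficients, $\langle q_t\ell\rangle=0$ for every affine $\ell$. For small $t\ne0$, the surface $q_t=0$ is an ellipsoid centered at $b_3=-tm_3/[2m_2(1-t)]\ne0$. An affine map $\Lambda$ near the identity that takes it to the unit sphere makes $T_3'$ vanish on $K_3$. It also moves the origin. Equal and unequal populations therefore give the same $p_3$.

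(iii) {\it Any $n$ and two real orbitals.} Here the $W_v$ fill the positive cone, so $K_n=\{0\}$. Every $\Lambda$ near the identity is allowed, even for $n=N$.

Thus two-body correlations do not suffice for any $M$, order four is optimal for two complex orbitals, and the restriction $M\ge3$ in the real class is necessary.

\subsection{Robustness}\label{sec:robust}

Let $M$ be given. Suppose that the measured $\rho_2$, or the binned $p_{2k}$, is a symmetric probability distribution at $L^1$ distance $\delta$ from the exact one. Let $s$ be the smallest non-zero singular value of $F$, and let $\kappa=\|\cC^{-1}\|$. Operators carry the Hilbert-Schmidt norm, tildes mark estimates, and $\lesssim$ hides factors that depend only on $M$. Since the $C_\mu$ are positive and sum to $1$, we have $\|\cC\|\le\sqrt M$. Also $s\le1$, because the entries of $F$ form a probability distribution.

On non-negative vectors, the map $f\mapsto f^{\otimes4}/(e^Tf)^3$ has $\ell^1$ Lipschitz constant at most $4+3$. In both schemes, therefore, $\|\tilde F-F\|\le7\delta$. Estimate $\ker F$ by the appropriate number of eigenvectors of $\tilde F$ with eigenvalues of smallest modulus. By Weyl's inequality, a unit vector $q$ in their span has $\|\tilde Fq\|\le7\delta$. It thus lies within $14\delta/s$ of $\ker F$.

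For $k=3$, we then differentiate and keep the leading $\dim Q$ singular vectors. In orthonormal coordinates, differentiation is a fixed map onto $Q$. Changing to the measured coordinates shows that its non-zero singular values are $\gtrsim\kappa^{-3}$. The error therefore grows by a factor $\lesssim\kappa^3$ \cite{SS}.

Finally, passing to orthonormal coordinates multiplies angles between spaces of quadratic forms by at most $M\kappa^2$. The angle between $\tilde Q$ and $Q$ is then $\lesssim\theta$, where
\begin{equation}
\theta=\kappa^m\delta/s,
\end{equation}
with $m=2$ for $\rho_2$ and $p_4$, and $m=5$ for $p_6$.

Steps 1--3 are independent of the coordinates, so we may analyze them in orthonormal ones. There the exact input depends only on $M$ and the class. The maximum (\ref{eq:john}) is non-degenerate, so $h$ depends smoothly on $Q$, and so does the product of Step 2. In Step 3, choose $Z$ of unit norm with eigenvalue spacings of at least $M^{-2}$. Obtain $X_j$ and $Y_1$ from unit vectors whose projections have norm at least $1/(2\sqrt D)$. Such choices exist and lie in a compact set on which all operations are smooth. Consequently $\cC^{-1}\tilde\cC$ is within $\lesssim\theta$ of a symmetry. The errors of $r$ and $f$ add only $\kappa\delta\lesssim\theta$.

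{\bf Result 3.} {\it If $\theta$ is below a constant depending only on $M$, then, up to a symmetry,}
\begin{equation}\label{eq:bound}
\big\|\tilde\cC^{-1}\tilde r-\hat\rho_1\big\|\lesssim\theta .
\end{equation}
{\it Moreover, $\int\dd x\,\|\tilde\sigma_x-\sigma_x\|\lesssim\theta$ at ideal resolution, and $\|\tilde C_\mu-C_\mu\|\lesssim\theta$ at unknown resolution.}

All populations are thus accurate to order $\theta$. For an individual NO, one divides by the distance of its population from the others \cite{SS}.

Three contributions to $\delta$ are easily bounded for correlations of order $n$. First, let further NOs carry a total population $\epsilon$. The projector onto ${\rm Sym}^nV$ then has expectation value at least $1-n\epsilon$. Projecting and renormalizing changes $\hat\rho_n$ by at most $2\sqrt{n\epsilon}$ in trace norm \cite{Winter}. Our derivations apply to the projected $n$-boson state, provided that it satisfies the conditions, and so $\delta\le2\sqrt{n\epsilon}$. This does not require $N\epsilon$ to be small.

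Second, each shot gives an unbiased estimate of the binned $p_n$ that is itself a probability vector. The mean error after $S$ shots is therefore at most $\sqrt{D^n/S}$.

Third, one may use plain moments of the normalized image in place of moments over distinct atoms. Terms with a repeated atom have total weight at most $n(n-1)/(2N)$, so they add at most $n(n-1)/N$.

\subsection{Applications}\label{sec:appl}

For two orbitals, $Q$ is spanned by $\det\sigma$, and the recipe can be written out. Normalize the single matrix $q\in Q$ by $e^Tq^{-1}e=1$. In Bloch coordinates this gives $u^Tqu=(\tr\sigma)^2-|b|^2=4\det\sigma$. Hence
\begin{equation}\label{eq:pop2}
4\lambda_0\lambda_1=r^Tq\,r,
\end{equation}
in either scheme. At ideal resolution and for $\lambda_0\ne\lambda_1$, evaluating the same form on $\hat\rho_1$ and $\sigma_x$ gives
\begin{equation}\label{eq:dens2}
2\lambda_i|\phi_i(x)|^2=\rho_1(x)+(-1)^i\,\frac{\rho_1(x)-r^Tqf(x)}{\lambda_0-\lambda_1}.
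\end{equation}

Let us now specialize to the setting of Ref.~\cite{KS}: $\phi_0$ is even, $\phi_1$ is odd, the state has definite parity, $\rho_1(0)>0$, and $\Delta=\lambda_0$. With $\chi=\phi_0^*\phi_1$, the two-body density derived there reads
\begin{align}\label{eq:parity}
\rho_2(x,y)={}&\sum_{i,j}\Theta_{ij}|\phi_i(x)|^2|\phi_j(y)|^2\nonumber\\
&+2\Re\big[\alpha\chi(x)\chi(y)+\gamma\chi(x)\chi^*(y)\big].
\end{align}
Here $\Theta_{00}=\Delta^2g_2(0,0)$, $\Theta_{01}=\Theta_{10}=\gamma=\Delta-\Theta_{00}$, and the entries of $\Theta$ sum to one. As usual, $g_2(x,y)=\rho_2(x,y)/[\rho_1(x)\rho_1(y)]$.

One finds $\det\Theta=\Delta^2[g_2(0,0)-1]$. The second line of Eq.~(\ref{eq:parity}) has the eigenvalues $2(\gamma\pm|\alpha|)$ as a form in $\Re\chi$ and $\Im\chi$. So in the complex class, (S$_1$) says precisely that $g_2(0,0)\ne1$ and $|\alpha|\ne\gamma$. The first of these is already assumed in Ref.~\cite{KS}. Together with (O), Eqs.~(\ref{eq:pop2}) and (\ref{eq:dens2}) then give the depletion and both NO densities.

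Reference~\cite{KS} argued that density fluctuations leave the even NO undetermined. The missing information is contained in the second line of Eq.~(\ref{eq:parity}), which vanishes on the cut $y=0$ used there.

This is most transparent when the relative phase of the orbitals is constant up to sign, so that $\chi$ can be taken real. The result of Ref.~\cite{KS} is
\begin{equation}
\eta(x)\equiv\frac{|\phi_1(x)|^2}{\rho_1(x)}=\frac{g_2(0,0)-g_2(x,0)}{g_2(0,0)-1}.
\end{equation}
Equation~(\ref{eq:parity}) adds $\rho_2(x,y)-\rho_2(x,-y)=4(\gamma+\Re\alpha)\chi(x)\chi(y)$. Assume $\gamma+\Re\alpha\neq0$ and fix $y$ with $\chi(y)\ne0$. Using $\Delta|\phi_0|^2/\rho_1=1-(1-\Delta)\eta$, we find
\begin{equation}
w(x)\equiv\frac{[g_2(x,y)-g_2(x,-y)]^2}{\eta(x)}\propto1-(1-\Delta)\eta(x).
\end{equation}
Any two points with different non-zero values of $\eta$ therefore yield
\begin{equation}
1-\Delta=\frac{w(x_1)-w(x_2)}{w(x_1)\eta(x_2)-w(x_2)\eta(x_1)},
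\end{equation}
and with it $|\phi_0|^2$. Three cuts through $g_2$ replace the coherence measurement.

Result 2 also applies to generic states of even total parity, the sector of the black soliton studied in Ref.~\cite{KS}. Indeed, Eq.~(\ref{eq:example}) with the vectors $\phi_0$ and $2\phi_0\pm\phi_1$ gives such a state satisfying (S$_2$) for every $N\ge4$. Whenever (R) holds in the complex class, Eq.~(\ref{eq:pop2}) gives the exact depletion from four bins, even if the optics do not resolve the healing length.

\section{Conclusions}\label{sec:concl}

Natural orbital tomography from density correlations needs neither parity nor a restriction to two orbitals nor a coherence measurement. For generic states with finitely many orbitals, the two-body density contains the whole one-body density matrix, up to transformations that no density can detect. Bose symmetry further allows higher correlations to replace the calibration of the detector.

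These results are analytical, and we have not tested the recipe on simulated or measured data. Weakly populated orbitals, nearly mean-field states and strong blurring make $s$ small or $\kappa$ large, so the required accuracy can be high. The constants in Eq.~(\ref{eq:bound}) have not been optimized. For $M\ge3$, it also remains open whether an unknown detector can be handled with order three in the complex class, or with orders three to five in the real class.

\end{document}
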